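\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{A local limit theorem for singularities of convolutions of algebraic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a morphism from a smooth variety to a connected algebraic group $G$, whose image lies in no coset of a proper subgroup. In characteristic zero, Glazer and Hendel showed that high convolution powers $\varphi^{*n}$ are flat and that their fibers have rational singularities. We determine the limiting behavior in characteristic $p$: the largest Hilbert--Kunz multiplicity on the fibers of $\varphi^{*n}$ converges exponentially fast to a power of $p$, the period of $\varphi$.

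If the period is $1$, the fibers become strongly $F$-regular and their $F$-signatures tend to $1$. Otherwise no convolution power is flat with $F$-pure fibers. A bracket condition of H\"ormander type distinguishes the two cases. Under this condition $p^{\dim G}-1$ factors give $F$-purity, and this number is optimal. In either case the fibers become terminal and pseudo-rational, unless $\varphi$ factors through an inseparable isogeny. For large $p$ the estimates are uniform in $p$, which gives a quantitative form and a new proof of the theorem in characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The densities of the convolution powers of a probability measure on a finite group tend to $1$ exponentially fast, unless the walk is confined to cosets of a proper subgroup. In that case the maximum of the density tends to the index of a subgroup. This paper proves a theorem of the same shape for singularities, with the following operation in place of convolution of measures.

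\begin{defn}[\cite{GH19}]
Let $G$ be a connected algebraic group. The \emph{convolution} of morphisms $\varphi:X\to G$ and $\psi:Y\to G$ is the morphism $\varphi*\psi:X\times Y\to G$ sending $(x,y)$ to $\varphi(x)\psi(y)$. We write $\varphi^{*n}$ for the convolution of $n$ copies of $\varphi$. The morphism $\varphi$ is \emph{generating} if its image lies in no coset of a proper closed subgroup.
\end{defn}

The sources of our morphisms are always smooth and irreducible. The next theorem was conjectured by Aizenbud and Avni. Glazer and Hendel proved it using motivic integration, for vector groups in \cite{GH19} and for all groups in \cite{GH21}.

\begin{thm}[Glazer--Hendel]\label{thm:GH}
Let $\varphi:X\to G$ be a generating morphism in characteristic zero. For all large $n$ the morphism $\varphi^{*n}$ is (FRS), that is, it is flat and its fibers are reduced and have rational singularities.
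\end{thm}

They ask which singularity properties convolution can produce, and how the improvement can be measured by numerical invariants \cite[Question 1.2 and Section 1.3]{GH21}. We study these questions in characteristic $p$. The counterpart of rational singularities for complete intersections is then strong $F$-regularity, and the direct analogue of Theorem \ref{thm:GH} is false.

\begin{example}\label{ex:fermat}
Let $G=\mathbb G_a$ and $\varphi(y)=y^d$. The fiber of $\varphi^{*n}$ over $0$ is the cone $y_1^d+\dots+y_n^d=0$. If $d\ge p$, its equation lies in $(y_1^p,\dots,y_n^p)$, so the cone is not $F$-pure for any $n$, even when $p\nmid d$. Its multiplicity is $d$ for all $n$, so the multiplicity does not detect any improvement either.
\end{example}

The invariants that do detect it are the $F$-signature $s$ and the Hilbert--Kunz multiplicity $\ehk$, recalled in Section \ref{sec:prelim}. A complete intersection local ring has $0\le s\le 1\le\ehk$, and each of the two invariants equals $1$ exactly when the ring is regular. We will see that under convolution they behave like the minimum and the maximum of a probability density.

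\subsection{Main results}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a smooth connected algebraic $k$-group of dimension $m\ge1$, with Lie algebra $\fg$.

\begin{defn}
If $\varphi:X\to G$ is flat at $x$, let $s(\varphi,x)$ and $\ehk(\varphi,x)$ be the $F$-signature and the Hilbert--Kunz multiplicity of the fiber $\varphi^{-1}(\varphi(x))$ at $x$. Otherwise put $s(\varphi,x)=0$ and $\ehk(\varphi,x)=\infty$. Set
\[
s(\varphi)=\inf_{x\in X}s(\varphi,x),\qquad \ehk(\varphi)=\sup_{x\in X}\ehk(\varphi,x).
\]
\end{defn}

Our main result holds for every generating morphism and every prime.

\begin{thm}[Local limit theorem]\label{thm:main}
Let $\varphi:X\to G$ be generating. There are an integer $\per(\varphi)\in\{1,p,p^2,\dots\}$ and constants $C>0$ and $0<\rho<1$ such that, for all large $n$, the morphism $\varphi^{*n}$ is flat and
\[
\per(\varphi)\le \ehk(\varphi^{*n})\le \per(\varphi)+C\rho^n .
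\]
Moreover:
\begin{enumerate}
\item If $\per(\varphi)=1$, then $s(\varphi^{*n})\ge1-C\rho^n$. In particular, all fibers of $\varphi^{*n}$ are strongly $F$-regular for large $n$.
\item If $\per(\varphi)>1$, then no convolution power of $\varphi$ is flat with $F$-pure fibers.
\end{enumerate}
\end{thm}

We call $\per(\varphi)$ the \emph{period} of $\varphi$. As for finite groups it is the index of a subgroup, here a subgroup scheme of a Frobenius kernel of $G$ (Definition \ref{def:period}). In Example \ref{ex:fermat} it is the largest power of $p$ not exceeding $d$.

Whether the period is $1$ can be read from derivatives. Let $y_1,\dots,y_N$ be local coordinates at $x\in X$, and write the pullback of the right-invariant Maurer--Cartan form as $d\varphi\cdot\varphi^{-1}=\sum_i\omega_i\,dy_i$, with $\omega_i\in\fg\otimes\cO_{X,x}$.

\begin{defn}
The morphism $\varphi$ satisfies the \emph{bracket condition} at $x$ if the vectors $(\partial^\alpha\omega_i)(x)$, for $1\le i\le N$ and $\alpha\in\mathbb Z_{\ge0}^N$, generate $\fg$ as a restricted Lie algebra. Here $\partial^\alpha$ is the ordinary iterated derivative.
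\end{defn}

\begin{thm}\label{thm:bracket}
Suppose that $\varphi_i:X_i\to G$ satisfies the bracket condition at $x_i$ for $1\le i\le n$. Put $\Phi=\varphi_1*\dots*\varphi_n$ and $x=(x_1,\dots,x_n)$.
\begin{enumerate}
\item If $n\ge p^m-1$, then $\Phi$ is flat at $x$ and its fiber is $F$-pure at $x$. This bound is optimal for every $p$ and $m$.
\item If $n\ge p^m+m-1$, then the fiber is strongly $F$-regular at $x$.
\end{enumerate}
A generating morphism has period $1$ if and only if one of its convolution powers satisfies the bracket condition at every point.
\end{thm}

These bounds do not involve the degrees of the morphisms. No such bound exists in Theorem \ref{thm:GH}, where $y\mapsto y^d$ needs $d+1$ factors for $d\ge2$. We do not know the optimal bound in (2).

The effect of a single convolution is described by the following inequalities.

\begin{thm}\label{thm:ineq}
For all morphisms $\varphi:X\to G$ and $\psi:Y\to G$ and all points $x\in X$ and $y\in Y$,
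\[
1-s(\varphi*\psi,(x,y))\le\bigl(1-s(\varphi,x)\bigr)\bigl(1-s(\psi,y)\bigr).
\]
If $\psi$ is flat at $y$, then also
\[
\ehk(\varphi*\psi,(x,y))-1\le\bigl(1-s(\varphi,x)\bigr)\bigl(\ehk(\psi,y)-1\bigr).
\]
The same bounds hold for $\psi*\varphi$ at $(y,x)$.
\end{thm}

For large $p$ the rate of convergence is independent of $p$, and it is uniform in families.

\begin{thm}\label{thm:uniform}
Let $N,D\ge1$ be integers, and put $\kappa=N(D+1)$, $L=2\kappa+1$ and $\epsilon=(8\kappa)^{-NL}$. Assume $p>2\kappa$. For $1\le i\le n$, let $\psi_i:Z_i\to G$ be a morphism with $\dim Z_i\le N$, whose Jacobian ideal has order at most $D$ at every point. If $n\ge L$, then
\[
s(\psi_1*\dots*\psi_n)\ge1-(1-\epsilon)^{\lfloor n/L\rfloor},\qquad
\ehk(\psi_1*\dots*\psi_n)\le1+2^{NL}(1-\epsilon)^{\lfloor n/L\rfloor-1}.
\]
\end{thm}

\begin{cor}\label{cor:zero}
Let $\varphi$ be a generating morphism over an algebraically closed field $K$ of characteristic zero. There are a model of $\varphi$ over a finitely generated ring $S\subseteq K$ and constants $n_0$, $C$ and $0<\rho<1$ with the following property. For every homomorphism $S\to k$ to an algebraically closed field of positive characteristic, and every $n\ge n_0$,
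\[
1-C\rho^n\le s(\varphi_k^{*n})\le1\le\ehk(\varphi_k^{*n})\le1+C\rho^n .
\]
In particular, Theorem \ref{thm:GH} holds.
\end{cor}

Finally, the birational form of Theorem \ref{thm:GH} survives in all characteristics, whatever the period. Inseparability is the only obstruction.

\begin{thm}\label{thm:terminal}
For a generating morphism $\varphi:X\to G$ the following are equivalent.
\begin{enumerate}
\item $\varphi$ does not factor through a purely inseparable isogeny $G'\to G$ of degree greater than $1$.
\item Some convolution power of $\varphi$ is generically smooth.
\item For all large $n$, the morphism $\varphi^{*n}$ is flat, and its fibers are normal with terminal and pseudo-rational singularities.
\end{enumerate}
\end{thm}

\subsection{A brief discussion of earlier work}

\begin{enumerate}
\item \textbf{Pushforwards of measures.} The proofs in \cite{GH19,GH21} rest on the analytic criterion of Aizenbud and Avni for the (FRS) property \cite{AA16}. Glazer, Hendel and Sodin \cite{GHS} bound the integrability of pushforward measures in terms of the Jacobian ideal. Over local fields of characteristic $p$, Glazer and Hendel show in the appendix to \cite{AGKS} that generically smooth morphisms push smooth compactly supported measures to $L^{1+\epsilon}$ densities. These analytic results do not see the obstruction in Example \ref{ex:fermat}.

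\item \textbf{Sums of polynomials.} For $G=\mathbb G_a$, the modules of Section \ref{sec:modules} and their convolution are those of the representation ring of Han and Monsky \cite{HM93}. This is the closest predecessor of our method. It has been used to compute the invariants of diagonal hypersurfaces and of other sums in separate variables \cite{GM,CSTZ,Men}, starting from the Jordan classification of modules. No such classification is available for general $G$. For $\varphi(y)=y^2$, Gessel and Monsky \cite{GM} show that $\lim_{p\to\infty}\ehk(\varphi^{*n})-1$ is the coefficient of $z^{n-1}$ in $\sec z+\tan z$. The convergence in Corollary \ref{cor:zero} is therefore in general no faster than exponential.

\item \textbf{Tensor powers and positivity.} The principle that projective summands take over the tensor powers of a faithful module is familiar for a fixed finite group; see \cite{BS20}. Here it is needed uniformly along an infinite tower of group schemes. For a fixed klt singularity, lower bounds for the $F$-signature that are independent of $p$ were recently obtained in \cite{AjA,LP}. The proof of Theorem \ref{thm:uniform} does not use them.
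\end{enumerate}

\subsection{Sketch of the proof and structure of the paper}

Suppose $\varphi(x)=1$. The $e$-th Frobenius neighborhood of $x$ maps to the $e$-th Frobenius kernel $G_e$, so its coordinate ring is an $\cO(G_e)$-module. We treat this module as a measure on the finite group scheme $G_e$. Free modules play the role of Haar measure, and convolution of morphisms becomes a tensor product. As $e\to\infty$, the proportion of the module which is free tends to $s(\varphi,x)$, and its normalized number of generators tends to $\ehk(\varphi,x)$. This dictionary is set up in Section \ref{sec:modules}, and it gives Theorem \ref{thm:ineq}.

For fixed $e$, the support of a long convolution fills a subgroup, as in the theorem of Kawada and It\^o \cite{KI40}. This produces a summand which is free over that subgroup. The difficulty is that both the number of factors and the relative size of the summand depend on $e$. Proposition \ref{prop:key} removes this dependence. It uses the Cartier operator to turn one free summand at one level into a fixed proportion of free summands at all higher levels. Doeblin's argument for Markov chains then gives exponential convergence.

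Section \ref{sec:sep} reduces the problem to generically smooth morphisms, and Section \ref{sec:main} proves Theorem \ref{thm:main}. Sections \ref{sec:bracket}, \ref{sec:uniform} and \ref{sec:terminal} prove Theorems \ref{thm:bracket}, \ref{thm:uniform} and \ref{thm:terminal}.

\subsection{Conventions}
\begin{itemize}
\item Points are closed points, and fibers are scheme-theoretic.
\item We write $q=p^e$. The ideal $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$.
\item \emph{Local coordinates} at a point are a regular system of parameters. We fix local coordinates $t_1,\dots,t_m$ at $1\in G$ and put $\fn=(t_1,\dots,t_m)\subset\cO_{G,1}$.
\item A \emph{Jacobian minor} of a morphism to $G$ is an $m\times m$ minor of its differential in local coordinates. These minors generate the \emph{Jacobian ideal}, which defines the non-smooth locus.
\item For a finite group scheme $H$ we put $|H|=\dim_k\cO(H)$. An index is a quotient of such orders.
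\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Singularities in characteristic $p$}

Let $(R,\fm)$ be a $d$-dimensional local ring of a $k$-scheme of finite type at a point. Let $a_e(R)$ be the largest rank of a free summand of the Frobenius pushforward $F^e_*R$. The limits
\[
\ehk(R)=\lim_{e\to\infty}q^{-d}\dim_k R/\fm^{[q]},\qquad s(R)=\lim_{e\to\infty}q^{-d}a_e(R)
\]
exist \cite{Mon83,Tuc12}. For Cohen--Macaulay $R$, each equals $1$ exactly when $R$ is regular \cite{WY00,HL02}. The ring $R$ is \emph{$F$-pure} if $a_e(R)>0$ for one, equivalently every, $e\ge1$. It is \emph{strongly $F$-regular} if and only if $s(R)>0$ \cite{AL03}. The number $\ehk(R)$ is at most the multiplicity of $R$, which is at most the colength of any parameter ideal.

\begin{lem}[Fedder's lemma; \cite{Fed83}, \cite{EY11}]\label{lem:fedder}
Let $(\cO,\fm)$ be the local ring of a smooth variety at a point, let $f_1,\dots,f_m\in\fm$ be a regular sequence, and let $R=\cO/(f_1,\dots,f_m)$. Then $a_e(R)$ is the rank of multiplication by $(f_1\cdots f_m)^{q-1}$ on $\cO/\fm^{[q]}$.
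\end{lem}

We also use that Frobenius is flat on a regular ring.

\subsection{The Cartier operator}

We refer to \cite[Section 1.3]{BK05}. On the rational top forms of an $N$-dimensional variety there is an additive operator $\mathcal C^e$ with $\mathcal C^e(a^q\eta)=a\,\mathcal C^e(\eta)$. For \emph{any} rational functions $u_1,\dots,u_N$ with $du:=du_1\wedge\dots\wedge du_N\ne0$, and any $\gamma\in\{0,\dots,q-1\}^N$,
\begin{equation}\label{eq:cartier}
\mathcal C^e(u^\gamma du)=\begin{cases}du&\text{if }\gamma=(q-1,\dots,q-1),\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\mathcal C^e$ is compatible with finite separable extensions of the function field.

Let $y_1,\dots,y_N$ be local coordinates at a smooth point with local ring $(\cO,\fm)$, and define $T_e$ by $\mathcal C^e(a\,dy)=T_e(a)\,dy$. The monomials $y^\gamma$ with $0\le\gamma_i<q$ form a basis of $\cO$ over its subring of $q$-th powers. Hence $T_e(I^{[q]})\subseteq I$ for every ideal $I\subseteq\cO$, and $T_e(a\cO)=\cO$ for every $a\in\cO\setminus\fm^{[q]}$.

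\subsection{Infinitesimal group schemes}

We refer to \cite{DG70} and \cite[Part I]{Jan03}. The Frobenius kernel $G_e=\Spec\cO_{G,1}/\fn^{[q]}$ is a normal subgroup scheme of $G$ of order $q^m$. The subgroup schemes of $G_1$ correspond bijectively to the restricted Lie subalgebras of $\fg$.

Let $H\subseteq G_e$ be a subgroup scheme, with ideal $I_H\subset\cO_{G,1}$. Its order is a power of $p$. The ring $\cO(H)$ is local and self-injective, so its socle is one-dimensional. We choose $\sigma_H\in\cO_{G,1}$ whose image spans the socle. For $H=G_e$ we take $(t_1\cdots t_m)^{q-1}$.

\begin{lem}\label{lem:thick}
Let $H\subseteq G_e$ be a subgroup scheme and let $Q=p^l$. The ideal $I_H^{[Q]}$ defines a subgroup scheme $H^{\langle l\rangle}\subseteq G_{e+l}$ of index $[G_e:H]$. The socle of $\cO(H^{\langle l\rangle})$ is spanned by $\sigma_H^Q(t_1\cdots t_m)^{Q-1}$.
\end{lem}

\begin{proof}
The ideal defines the preimage of the Frobenius twist $H^{(Q)}$ under the Frobenius homomorphism $G\to G^{(Q)}$. By flatness, this preimage has order $Q^m|H|$, and $(I_H^{[Q]}:\sigma_H^Q)=(I_H:\sigma_H)^{[Q]}=\fn^{[Q]}$. Thus $\sigma_H^Q(t_1\cdots t_m)^{Q-1}$ is nonzero in $\cO(H^{\langle l\rangle})$ and is killed by $\fn$.
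\end{proof}

A nonempty closed subscheme $Y\subseteq G_e$ contains the identity. It corresponds to a subcoalgebra $C(Y)=\cO(Y)^*$ of the Hopf algebra $\cO(G_e)^*$, and $1\in C(Y)$. We write $YY'$ for the scheme-theoretic image of $Y\times Y'$ under multiplication. Then $C(YY')$ is the span of the products $C(Y)C(Y')$.

The subalgebra generated by $C(Y)$ is a sub-bialgebra of a finite-dimensional Hopf algebra, hence a Hopf subalgebra. It therefore equals $C(H)$, where $H$ is the smallest subgroup scheme containing $Y$. We say that $Y$ \emph{generates} $H$.

\begin{lem}\label{lem:growth}
Let $Y_1,\dots,Y_n$ be nonempty closed subschemes of a subgroup scheme $H\subseteq G_e$.
\begin{enumerate}
\item If each $Y_i$ generates $H$ and $n\ge|H|-1$, then $Y_1\cdots Y_n=H$.
\item If $|H|\le B$ and $n=2\cdot B!$, then there are $i<j$ such that $Y_i\cdots Y_{j-1}$ is a subgroup scheme containing $Y_j$.
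\end{enumerate}
\end{lem}

\begin{proof}
(1) The spaces $P_i=C(Y_1\cdots Y_i)$ increase, starting from $P_0=k\cdot1$. If $P_i=P_{i+1}$, then $P_i$ is stable under right multiplication by $C(Y_{i+1})$, hence by $C(H)$, and so $P_i=C(H)$. Thus the dimension grows at each step until it reaches $|H|$.

(2) We use induction on $B$, the case $B=1$ being clear. Divide the sequence into $B$ consecutive blocks of length $2\cdot(B-1)!$. If all members of some block lie in a common proper subgroup scheme of $H$, apply the induction hypothesis to that block. Otherwise the product of each block generates $H$. By (1), the product of the first $B-1$ blocks is $H$, which contains the next term.
\end{proof}

\section{Reduction to modules over Frobenius kernels}\label{sec:modules}

\subsection{Convolution of modules}

Fix $e\ge1$. A \emph{module} means a finite-dimensional $\cO(G_e)$-module, that is, a coherent sheaf on $G_e$. Its \emph{support} is the closed subscheme defined by its annihilator. Let $M*M'$ be the pushforward of $M\boxtimes M'$ under multiplication. This is $M\otimes_kM'$, with $\cO(G_e)$ acting through the coproduct. The operation is associative and exact in each variable, and the support of $M*M'$ is the product of the supports.

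For a nonzero module $M$ supported in a subgroup scheme $H$, put
\[
s_H(M)=\frac{|H|\cdot\dim\sigma_HM}{\dim M},\qquad h(M)=\frac{|G_e|\cdot\dim M/\fn M}{\dim M}.
\]
The value of $h$ on a direct sum is the average of its values on the summands, weighted by dimension. The support of $M$ equals $H$ if and only if $s_H(M)>0$.

\begin{lem}\label{lem:modules}
Let $M$ be a nonzero module supported in $H$.
\begin{enumerate}
\item The largest $\cO(H)$-free summand of $M$ has dimension $s_H(M)\dim M$.
\item The modules $\cO(H)*M$ and $M*\cO(H)$ are free over $\cO(H)$.
\item $h(M)\ge[G_e:H]$, with equality if $M$ is free over $\cO(H)$.
\item $h(M*M')\le h(M)$ and $h(M'*M)\le h(M)$ for every nonzero module $M'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\sigma_Hv_1,\dots,\sigma_Hv_a$ are linearly independent, the map $\cO(H)^a\to M$ given by the $v_i$ is injective on the socle. It is then injective, and it splits by self-injectivity. Conversely, a free summand of rank $a$ forces $\dim\sigma_HM\ge a$.

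(2) The automorphism $(g,g')\mapsto(gg',g')$ of $H\times H$ preserves the sheaf $\cO_H\boxtimes M$ and turns multiplication into the first projection. The other order is symmetric.

(3) By Nakayama's lemma, $M$ is a quotient of a free $\cO(H)$-module of rank $\dim M/\fn M$.

(4) The module $M'$ has a filtration with quotients $k=\cO(G_e)/\fn$. Hence $M*M'$ and $M'*M$ have filtrations with $\dim M'$ quotients, each isomorphic to $M$. The number of generators is subadditive in exact sequences.
\end{proof}

\subsection{The modules attached to a morphism}

Let $\varphi:X\to G$ and $x\in X$. Pullback along $\varphi\cdot\varphi(x)^{-1}$ makes
\[
M_e(\varphi,x):=\cO_{X,x}/\fm_x^{[q]}
\]
into a module. Replacing $\varphi$ by a translate $g\varphi g'$ changes this module by the automorphism of $G_e$ given by conjugation by $g$. None of the numerical invariants or conditions that we consider is affected by this.

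Given $\varphi_1,\dots,\varphi_n$ and points $x_1,\dots,x_n$, put $g_i=\varphi_1(x_1)\cdots\varphi_i(x_i)$ and replace $\varphi_i$ by $g_{i-1}\varphi_ig_i^{-1}$. This replaces the convolution of each consecutive block by a translate. \emph{When working at a given point, we may therefore assume that $\varphi_i(x_i)=1$ for all $i$, and we always do so.} Then
\begin{equation}\label{eq:tensor}
M_e(\varphi_1*\dots*\varphi_n,(x_1,\dots,x_n))=M_e(\varphi_1,x_1)*\dots*M_e(\varphi_n,x_n).
\end{equation}

\begin{prop}\label{prop:dictionary}
We have
\[
s(\varphi,x)=\lim_{e\to\infty}s_{G_e}(M_e(\varphi,x)),\qquad\ehk(\varphi,x)=\lim_{e\to\infty}h(M_e(\varphi,x)).
\]
For each $e\ge1$, the support of $M_e(\varphi,x)$ is $G_e$ if and only if $\varphi$ is flat at $x$ and its fiber is $F$-pure at $x$.
\end{prop}

\begin{proof}
Put $\cO=\cO_{X,x}$, $f_j=\varphi^*t_j$ and $R=\cO/(f_1,\dots,f_m)$. The morphism is flat at $x$ if and only if $\dim R=\dim X-m$. In that case the assertions follow from the definitions and Lemma \ref{lem:fedder}.

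Otherwise $\dim R>\dim X-m$, so $h(M_e(\varphi,x))\to\infty$. Moreover, the $f_j$ lie in a prime $P$ of height less than $m$. The ideal $P\cO_P$ has fewer than $m$ generators, so $(f_1\cdots f_m)^{q-1}\in P^{[q]}\cO_P$. By flatness of Frobenius, $P^{[q]}$ is $P$-primary. Hence $(f_1\cdots f_m)^{q-1}\in P^{[q]}\subseteq\fm_x^{[q]}$, and $s_{G_e}(M_e(\varphi,x))=0$ for every $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $M=M_e(\varphi,x)$ and $M'=M_e(\psi,y)$, and put $a=s_{G_e}(M)$ and $a'=s_{G_e}(M')$. Write $M=F\oplus E$ and $M'=F'\oplus E'$, where $F$ and $F'$ are free of maximal rank. By Lemma \ref{lem:modules}(2), $M*M'$ is the sum of $E*E'$ and a free module. Hence
\[
1-s_{G_e}(M*M')\le(1-a)(1-a').
\]
Applying parts (2)--(4) of that lemma to $M*M'=(F*M')\oplus(E*M')$ gives
\[
h(M*M')\le a+(1-a)h(M').
\]
Now let $e\to\infty$. The argument for $\psi*\varphi$ is the same.
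\end{proof}

\subsection{The period}

Let $H_e(\varphi,x)\subseteq G_e$ be the subgroup scheme generated by the support of $M_e(\varphi,x)$. If $M_e(\varphi,x)$ is supported in $H$, then $I_H\cO_{X,x}\subseteq\fm_x^{[q]}$. Taking Frobenius powers shows that
\begin{equation}\label{eq:support}
M_{e+l}(\varphi,x)\text{ is supported in }H^{\langle l\rangle}\text{ for all }l\ge0.
\end{equation}
By Lemma \ref{lem:thick}, the index $[G_e:H_e(\varphi,x)]$ is therefore nondecreasing in $e$.

\begin{defn}\label{def:period}
The \emph{index} and the \emph{period} of $\varphi$ are
\[
\ind(\varphi)=\sup_{x\in X}\ \sup_{e\ge1}\ [G_e:H_e(\varphi,x)],\qquad\per(\varphi)=\inf_{n\ge1}\ \ind(\varphi^{*n}).
\]
Each is a power of $p$ or is infinite.
\end{defn}

By \eqref{eq:tensor}, the group $H_e$ of a convolution is generated by the groups $H_e$ of its factors. So the index of a convolution is at most the index of each factor. Lemma \ref{lem:modules}(3) and Proposition \ref{prop:dictionary} give
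\begin{equation}\label{eq:lower}
\ehk(\varphi^{*n})\ge\ind(\varphi^{*n})\ge\per(\varphi)\qquad\text{for all }n.
\end{equation}

\begin{example}
If $G$ is commutative, then $H_e(\varphi^{*n},(x,\dots,x))=H_e(\varphi,x)$, so $\per(\varphi)=\ind(\varphi)$. For $G=\mathbb G_a$, the subgroup schemes of $G_e$ are the groups $\alpha_{p^j}$ with $0\le j\le e$. The module $M_e(\varphi,x)$ is supported in $\alpha_{p^j}$ if and only if $\varphi-\varphi(x)\in\fm_x^{[p^{e-j}]}$. Thus the period of a nonconstant function $\varphi$ is the largest $p^a$ such that $\varphi-\varphi(x)\in\fm_x^{[p^a]}$ for some $x$.
\end{example}

\section{Reduction to generically smooth morphisms}\label{sec:sep}

\begin{lem}\label{lem:dominant}
In any characteristic, if $\varphi$ is generating then $\varphi^{*m}$ is dominant.
\end{lem}

\begin{proof}
Let $V_n$ be the closure of the image of $\varphi^{*n}$, with $V_0=\{1\}$. It is irreducible. If $\dim V_{n+1}=\dim V_n$, then $V_{n+1}=V_n\varphi(x)$ for every $x$. So $\varphi(X)$ lies in a coset of the stabilizer of $V_n$ under right translations. This stabilizer must be $G$, and hence $V_n=G$.
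\end{proof}

Let $\tau(\varphi)\subseteq\fg$ be the span of the images of the form $d\varphi\cdot\varphi^{-1}$ at all points of $X$.

\begin{lem}\label{lem:rank}
If each of $\tau(\varphi_1),\dots,\tau(\varphi_m)$ generates $\fg$ as a restricted Lie algebra, then $\varphi_1*\dots*\varphi_m$ is generically smooth.
\end{lem}

\begin{proof}
Let $\varphi$ be one of the $\varphi_i$, and let $\theta:Z\to G$ be a morphism whose differential has generic rank less than $m$. It suffices to show that the differential of $\theta*\varphi$ has larger generic rank.

Let $V\subsetneq\fg\otimes k(Z)$ be the image of $\theta^{-1}d\theta$ at the generic point. Up to left and right translation, the differential of $\theta*\varphi$ is $\theta^{-1}d\theta+d\varphi\cdot\varphi^{-1}$. If the rank does not increase, then $\tau(\varphi)\subseteq V\cap\fg$.

View $\xi\in\fg$ as a left-invariant derivation. Then $\xi\in V$ if and only if there is a $k$-derivation $\delta$ of $k(Z)$ with $\delta\circ\theta^*=\theta^*\circ\xi$. This relation is preserved by brackets and $p$-th powers. So $V\cap\fg$ is a proper restricted subalgebra containing $\tau(\varphi)$, a contradiction.
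\end{proof}

\begin{prop}\label{prop:isogeny}
Let $\varphi:X\to G$ be generating. Then $\varphi=\iota\circ\varphi'$, where $\iota:G'\to G$ is a purely inseparable isogeny of smooth connected groups and some convolution power of $\varphi':X\to G'$ is generically smooth.
\end{prop}

\begin{proof}
Let $\fh$ be the restricted subalgebra generated by the spaces $\Ad(g)\tau(\varphi)$, for $g\in G(k)$. By Lemma \ref{lem:dominant}, these spaces lie in $\tau(\varphi^{*m}*\varphi)$. If $\fh=\fg$, then Lemma \ref{lem:rank} shows that $\varphi^{*m(m+1)}$ is generically smooth.

Suppose $\fh\ne\fg$. The corresponding subgroup scheme $H\subsetneq G_1$ is normal in $G$. The composite $\bar\varphi:X\to G/H$ has zero differential, so it pulls regular functions back to $p$-th powers. Hence $\bar\varphi=F_{G'}\circ\varphi'$ for a morphism $\varphi'$ to the Frobenius twist $G'=(G/H)^{(1/p)}$, where $F_{G'}:G'\to G/H$ is the relative Frobenius.

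The Frobenius $F_G:G\to G^{(p)}$ induces a purely inseparable isogeny $\nu:G/H\to G^{(p)}$ of degree $[G_1:H]>1$. Put $\iota=\nu^{(1/p)}:G'\to G$. Then
\[
F_G\circ\iota\circ\varphi'=\nu\circ F_{G'}\circ\varphi'=\nu\circ\bar\varphi=F_G\circ\varphi .
\]
Since $F_G$ is injective on points and $X$ is reduced, $\iota\circ\varphi'=\varphi$.

The morphism $\varphi'$ is generating because $\iota$ is bijective, so the construction can be repeated. By Lemma \ref{lem:dominant}, the function fields of the successive groups form a strictly increasing chain of finite extensions of $k(G)$ inside $k(X^m)$. The algebraic closure of $k(G)$ in $k(X^m)$ is finite over $k(G)$, so the process stops.
\end{proof}

If $\psi:Z\to G$ is generically smooth, its Jacobian ideal is nonzero, and by Noetherianity the orders of this ideal at the points of $Z$ are bounded. The first two assertions of the next lemma appear in characteristic zero in \cite[Theorem B]{GH21}.

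\begin{lem}\label{lem:flat}
Let $\psi:Z\to G$ be generically smooth. Then $\psi^{*n}$ is flat for $n\ge m$, and its fibers are normal for $n\ge m+2$. For every generating $\varphi$ we have $\ehk(\varphi^{*n})<\infty$ for all large $n$.
\end{lem}

\begin{proof}
Let $\Sigma\subsetneq Z$ be the non-smooth locus of $\psi$. The morphism $\psi^{*n}$ is smooth outside $\Sigma^n$, which has codimension at least $n$. For $n\ge m$, every component of every fiber therefore has codimension $m$, which gives flatness. For $n\ge m+2$ the fibers are local complete intersections which are regular in codimension one, hence normal.

Isogenies are flat, so by Proposition \ref{prop:isogeny} some convolution power $\theta:W\to G$ of $\varphi$ is flat. Cover $W$ by finitely many open sets $U$ with morphisms $z:U\to\mathbb A^{\dim W-m}$ such that $(\theta,z)$ is quasi-finite. The fibers of $(\theta,z)$ have bounded length. At each $w\in U$, the components of $z-z(w)$ form a system of parameters on the fiber of $\theta$. Hence $\ehk(\theta)<\infty$. By Theorem \ref{thm:ineq}, further convolution does not increase $\ehk$.
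\end{proof}

\section{Free summands at all levels, and the proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{From one Frobenius kernel to all of them}

The next proposition is the main step. The Jacobian enters it much as it does in the construction of test elements from the theorem of Lipman and Sathaye \cite{LS81}.

\begin{prop}\label{prop:key}
For $i=1,2$, let $\theta_i:W_i\to G$ be morphisms with $\theta_i(w_i)=1$. Fix $e\ge1$, and suppose that the modules $M^{(i)}=M_e(\theta_i,w_i)$ are both supported in a subgroup scheme $H\subseteq G_e$. Let $c\in\cO_{W_2,w_2}$ be a Jacobian minor of $\theta_2$. Then for every $l\ge0$,
\[
s_{H^{\langle l\rangle}}\bigl(M_{e+l}(\theta_1*\theta_2,(w_1,w_2))\bigr)\ \ge\ s_H(M^{(1)})\cdot\frac{\dim cM^{(2)}}{\dim M^{(2)}} .
\]
\end{prop}

\begin{proof}
The left side is defined by \eqref{eq:support}. We may assume that $c\ne0$. Let $(\cO,\fm)$ be the local ring of $W_1\times W_2$ at $(w_1,w_2)$, and let $N$ be its dimension. Put
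\[
Q=p^l,\qquad f_j=(\theta_1*\theta_2)^*t_j,\qquad f=f_1\cdots f_m,\qquad\sigma=(\theta_1*\theta_2)^*\sigma_H .
\]
Combine local coordinates on $W_1$ and $W_2$ into coordinates $y_1,\dots,y_N$, ordered so that $c$ is the minor with respect to $y_1,\dots,y_m$. Write $z=(y_{m+1},\dots,y_N)$. Then
\[
df_1\wedge\dots\wedge df_m\wedge dz=\Delta\,dy,\qquad\Delta=\det(\partial f_j/\partial y_i)_{1\le i,j\le m}.
\]
Left translations of $G$ are isomorphisms, so by the chain rule $\Delta$ is a unit times $c$.

We first work at level $e$. The submodule $\Delta\cdot(\cO/\fm^{[q]})$ of $\cO/\fm^{[q]}=M^{(1)}*M^{(2)}$ equals $M^{(1)}*cM^{(2)}$. By Lemma \ref{lem:modules}(1) and (2), it has an $\cO(H)$-free summand of rank
\[
b=\dim\sigma_HM^{(1)}\cdot\dim cM^{(2)} .
\]
Hence there are $u_1,\dots,u_b\in\cO$ such that the elements $\sigma\Delta u_i$ are linearly independent modulo $\fm^{[q]}$.

We now pass to level $e+l$. For $\beta\in\{0,\dots,Q-1\}^{N-m}$ let $\beta'=(Q-1,\dots,Q-1)-\beta$. Apply \eqref{eq:cartier} to the functions $(f_1,\dots,f_m,z)$. For $\alpha,\beta\in\{0,\dots,Q-1\}^{N-m}$ this gives
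\begin{equation}\label{eq:duality}
T_l\bigl(\Delta f^{Q-1}z^{\alpha+\beta'}\bigr)=\begin{cases}\Delta&\text{if }\alpha=\beta,\\0&\text{otherwise.}\end{cases}
\end{equation}
We claim that the $bQ^{N-m}$ elements $\sigma^Qf^{Q-1}u_i^Qz^\alpha$ are linearly independent modulo $\fm^{[qQ]}$. As $k$ is perfect, a linear relation can be written as
\[
\sum_{i,\alpha}\lambda_{i\alpha}^Q\,\sigma^Qf^{Q-1}u_i^Qz^\alpha\in\fm^{[qQ]},\qquad\lambda_{i\alpha}\in k.
\]
Multiply by $\Delta z^{\beta'}$ and apply $T_l$. By \eqref{eq:duality} we obtain $\sum_i\lambda_{i\beta}\,\sigma\Delta u_i\in\fm^{[q]}$. So all $\lambda_{i\beta}$ vanish, which proves the claim.

By Lemma \ref{lem:thick}, a generator of the socle of $\cO(H^{\langle l\rangle})$ acts on $\cO/\fm^{[qQ]}$ as $\sigma^Qf^{Q-1}$. Therefore
\[
s_{H^{\langle l\rangle}}(\cO/\fm^{[qQ]})\ge\frac{Q^m|H|\cdot bQ^{N-m}}{(qQ)^N}=\frac{|H|\,b}{\dim M^{(1)}\dim M^{(2)}},
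\]
which is the required bound.
\end{proof}

\subsection{A Doeblin condition}

\begin{prop}\label{prop:doeblin}
Let $\varphi:X\to G$ be generating. There are integers $r,e_0,B$ and a number $0<\epsilon<1$ with the following property. Every point of $X^r$ has a consecutive block of coordinates $w=(x_i,\dots,x_j)$ such that, with $\theta=\varphi^{*(j-i+1)}$ and $H_e=H_e(\theta,w)$,
\[
s_{H_e}(M_e(\theta,w))\ge\epsilon\quad\text{and}\quad[G_e:H_e]\le B\qquad\text{for all }e\ge e_0.
\]
\end{prop}

\begin{proof}
Assume first that $\varphi$ is generically smooth. Choose $q_0=p^{e_0}$, with $e_0\ge1$, larger than the order of the Jacobian ideal at every point. Put $B=q_0^m$ and $r=2\cdot B!$.

Given a point of $X^r$, let $Y_1,\dots,Y_r\subseteq G_{e_0}$ be the supports of the factors in \eqref{eq:tensor}. By Lemma \ref{lem:growth}(2), there are $i<j$ such that $H=Y_i\cdots Y_{j-1}$ is a subgroup scheme containing $Y_j$. Let $\theta_1$ be the convolution of the factors $i,\dots,j-1$, and let $\theta_2$ be the $j$-th factor.

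We apply Proposition \ref{prop:key} at level $e_0$. The module $M^{(1)}$ has support $H$, so $s_H(M^{(1)})\ge1/\dim M^{(1)}$. Some Jacobian minor $c$ of $\theta_2$ has order less than $q_0$, so $cM^{(2)}\ne0$. Hence
\[
s_{H^{\langle l\rangle}}(M_{e_0+l}(\theta,w))\ge\epsilon:=q_0^{-r\dim X}\qquad\text{for all }l\ge0.
\]
In particular this module has support $H^{\langle l\rangle}$. So $H_{e_0+l}=H^{\langle l\rangle}$, and its index is $[G_{e_0}:H]\le B$.

The assertion for a convolution power of $\varphi$ implies the assertion for $\varphi$. In general, it therefore holds for the morphism $\varphi'$ of Proposition \ref{prop:isogeny}. The modules attached to powers of $\varphi$ are the pushforwards under $\iota$ of those attached to powers of $\varphi'$. If $H_e'$ is the group attached to a block for $\varphi'$, then $H_e=\iota(H_e')$. The map $H'_e\to H_e$ is flat and $\cO(H_e)$ is local, so free $\cO(H'_e)$-modules are free over $\cO(H_e)$. Finally, $[G_e:H_e]\le\deg\iota\cdot[G'_e:H'_e]$. So the assertion holds for $\varphi$, with $B$ replaced by $B\deg\iota$.
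\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Proposition \ref{prop:doeblin} gives $\ind(\varphi^{*r})\le B$. Hence $P:=\per(\varphi)$ is finite, and it is a power of $p$. The lower bound in the theorem is \eqref{eq:lower}, and flatness follows from Lemma \ref{lem:flat}.

Choose $a$ with $\ind(\varphi^{*a})=P$. The morphism $\psi=\varphi^{*a}$ is generating. From now on $r,e_0,\epsilon$ denote the constants of Proposition \ref{prop:doeblin} for $\psi$.

Fix a point of $X^{ar+n}$ and $e\ge e_0$. The corresponding module of $\varphi^{*(ar+n)}=\psi^{*r}*\varphi^{*n}$ has the form
\[
M=A*(F\oplus E)*A'*M' .
\]
Here $M'$ comes from the last $n$ factors, $F\oplus E$ comes from the block given by Proposition \ref{prop:doeblin}, and $A,A'$ come from the remaining factors (or equal $k$ if there are none). The summand $F$ is free over $\cO(H_e)$, and $\dim F\ge\epsilon\dim(F\oplus E)$.

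The block is a convolution power of $\psi$, so $h(F)=[G_e:H_e]\le P$. By Lemma \ref{lem:modules}(4), the value of $h$ on $A*F*A'*M'$ is at most $P$. Its value on the other summand, if that is nonzero, is at most $h(M')$. Thus
\[
h(M)-P\le(1-\epsilon)\max\{h(M')-P,\,0\}.
\]
Let $e\to\infty$ and take the supremum over all points. Using \eqref{eq:lower}, we obtain
\[
\ehk(\varphi^{*(n+ar)})-P\le(1-\epsilon)\bigl(\ehk(\varphi^{*n})-P\bigr).
\]
By Lemma \ref{lem:flat} the right side is finite for large $n$. This gives the upper bound, with $\rho=(1-\epsilon)^{1/(ar)}$.

If $P=1$, then $H_e=G_e$ for the blocks above, so each of them has $F$-signature at least $\epsilon$. Theorem \ref{thm:ineq} gives $s(\varphi^{*ar})\ge\epsilon$, and then $1-s(\varphi^{*n})\le(1-\epsilon)^{\lfloor n/(ar)\rfloor}$. This proves (1).

If some $\varphi^{*n}$ is flat with $F$-pure fibers, then $\ind(\varphi^{*n})=1$ by Proposition \ref{prop:dictionary}, and so $P=1$. This proves (2). \qed

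\section{The bracket condition}\label{sec:bracket}

\begin{lem}\label{lem:bracket}
The morphism $\varphi$ satisfies the bracket condition at $x$ if and only if $H_1(\varphi,x)=G_1$.
\end{lem}

\begin{proof}
Right translation does not change $d\varphi\cdot\varphi^{-1}$, so assume $\varphi(x)=1$. Let $H\subseteq G_1$ be a subgroup scheme with Lie algebra $\fh$, and let $\pi:G\to H\backslash G$ be the quotient map. The fiber of $\pi$ through $1$ is $H$. So $M_1(\varphi,x)$ is supported in $H$ if and only if $\pi\circ\varphi$ pulls the maximal ideal of $\pi(1)$ back into $\fm_x^{[p]}$.

Expansion in local coordinates shows that an element $u\in\fm_x$ lies in $\fm_x^{[p]}$ if and only if all its first partial derivatives do. The condition is therefore that $d(\pi\circ\varphi)$ vanishes modulo $\fm_x^{[p]}$.

By equivariance, $d\pi$ has constant rank, and its kernel is the right-invariant subbundle defined by $\fh$. So the condition says that each $\omega_i$ takes values in $\fh$ modulo $\fm_x^{[p]}$. Equivalently, $\fh$ contains the coefficient of $y^\alpha$ in $\omega_i$ whenever all $\alpha_j<p$. For such $\alpha$ this coefficient is a nonzero multiple of $(\partial^\alpha\omega_i)(x)$, while $\partial^\alpha=0$ for all other $\alpha$. Thus $H_1(\varphi,x)\subseteq H$ if and only if $\fh$ contains every $(\partial^\alpha\omega_i)(x)$.
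\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bracket}]
(1) By Lemma \ref{lem:bracket}, the support of each $M_1(\varphi_i,x_i)$ generates $G_1$. By Lemma \ref{lem:growth}(1), the support of $M_1(\Phi,x)$ is $G_1$ once $n\ge p^m-1$. Now apply Proposition \ref{prop:dictionary}.

To see that the bound is optimal, let $G=\mathbb G_m^m$, and choose $\lambda_1,\dots,\lambda_m\in k$ linearly independent over $\mathbb F_p$. On a neighborhood of $0\in\mathbb A^1$ define
\[
\varphi(y)=(1+\lambda_1y^{p-1},\dots,1+\lambda_my^{p-1}).
\]
The coefficient of $y^{p-2}dy$ in $d\varphi\cdot\varphi^{-1}$ is $-(\lambda_1,\dots,\lambda_m)$. The $p$-operation on $\fg=k^m$ raises each coordinate to the power $p$, and the Moore determinant $\det(\lambda_j^{p^{i-1}})$ is nonzero. So the bracket condition holds at $0$.

The image of $\cO(G_1)$ in $k[y]/(y^p)$ is spanned by $1$ and $y^{p-1}$. The support $Y$ of $M_1(\varphi,0)$ therefore has $C(Y)=k+k\xi$ for some $\xi$. The support of $M_1(\varphi^{*n},0)$ corresponds to the span of $1,\xi,\dots,\xi^n$, and it can equal $G_1$ only if $n+1\ge p^m$.

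(2) Let $\theta_1$ be the convolution of the first $n-m$ factors, and $\theta_2$ that of the last $m$. By (1) and Proposition \ref{prop:dictionary}, the module of $\theta_1$ has support $G_e$ for every $e$. The vectors in the bracket condition for $\varphi_i$ lie in $\tau(\varphi_i)$, so $\theta_2$ is generically smooth by Lemma \ref{lem:rank}. Choose a nonzero Jacobian minor $c$ of $\theta_2$, and $e$ such that $p^e$ exceeds its order. Proposition \ref{prop:key}, with $H=G_e$, gives a positive lower bound for $s_{G_{e+l}}(M_{e+l}(\Phi,x))$ which is independent of $l$. Hence $s(\Phi,x)>0$.

For the last assertion, if $\per(\varphi)=1$ then some power of $\varphi$ has index $1$, and it satisfies the bracket condition everywhere by Lemma \ref{lem:bracket}. The converse follows from (1) and Theorem \ref{thm:main}(2).
\end{proof}

\section{Bounds independent of the characteristic: a uniform version of Theorem \ref{thm:main}}\label{sec:uniform}

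We need two elementary estimates. The first is the classical Jacobian bound for the order of a composite power series. Its proof remains valid for orders less than $p$.

\begin{lem}\label{lem:order}
Let $f_1,\dots,f_N\in k[[y_1,\dots,y_N]]$ have no constant terms, and suppose that their Jacobian determinant $c$ has order at most $D$. If $u$ is a power series in $N$ variables of order $i<p$, then $\ord u(f_1,\dots,f_N)\le(D+1)i$.
\end{lem}

\begin{proof}
The case $i=0$ is clear. If $0<i<p$, some first partial derivative $u'$ of $u$ has order $i-1$. By Cramer's rule, $c\cdot u'(f)$ lies in the ideal generated by the first partial derivatives of $u(f)$. By induction, $\ord u(f)-1\le D+(D+1)(i-1)$.
\end{proof}

\begin{lem}\label{lem:jordan}
Let $2\le a\le p$ and $na\ge2p$. Multiplication by $(v_1+\dots+v_n)^{p-1}$ on $k[v_1,\dots,v_n]/(v_1^a,\dots,v_n^a)$ has rank at least $(a/8)^{n-1}$.
\end{lem}

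\begin{proof}
Let $J_b=k[v]/(v^b)$, and let $v$ act on tensor products by $v\otimes1+1\otimes v$. The rank in question is the number of summands $J_p$ in $J_a^{\otimes n}$. For $a\le b\le p$, the Clebsch--Gordan rule in characteristic $p$ (see \cite[Section 2]{HM93}) reads
\[
J_a\otimes J_b\cong J_p^{\oplus\max(0,\,a+b-p)}\oplus\bigoplus_{i=1}^{\min(a,\,p-b)}J_{b-a+2i-1}.
\]
There are $a$ summands, and the $i$-th smallest has size at least $\min(p,b-a+2i-1)$. The indices with $(3a+2)/4\le i\le a$ give at least $a/8$ summands of size at least $\min(p,b+a/2)$. By induction, $J_a^{\otimes n}$ has at least $(a/8)^{n-1}$ summands of size at least $\min(p,(n+1)a/2)=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Taking products of the $Z_i$ with affine spaces changes none of the invariants, so we may assume that $\dim Z_i=N$. Note that $N\ge m$. Put $a=\lceil p/\kappa\rceil$, so that $2\le a\le p$ and $\kappa(a-1)<p$. Let $E$ be the $\cO(G_1)$-module $k[t_1,\dots,t_m]/(t_1^a,\dots,t_m^a)$. Fix points $w_i\in Z_i$, with $\psi_i(w_i)=1$ as usual.

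We claim that $M_1(\psi_i,w_i)$ has a subquotient isomorphic to $E^{\oplus a^{N-m}}$. Choose a Jacobian minor of order at most $D$, and let $z=(z_1,\dots,z_{N-m})$ be the complementary local coordinates. Consider the homomorphism $k[[t,z]]\to M_1(\psi_i,w_i)$ sending $t_j$ to $\psi_i^*t_j$. By Lemma \ref{lem:order}, a series of order at most $N(a-1)$ pulls back to a series of order less than $p$, so it is not in the kernel. The kernel is therefore contained in $(t_1^a,\dots,t_m^a,z_1^a,\dots,z_{N-m}^a)$, which proves the claim.

Put $r=2\kappa$. The module $E^{*r}$ is the graded ring $k[t_{ij}]/(t_{ij}^a)$, where $1\le i\le r$ and $1\le j\le m$. Multiplication in $G$ is addition to first order, so $\sigma_{G_1}$ acts on $E^{*r}$ as
\[
\prod_{j=1}^m(t_{1j}+\dots+t_{rj})^{p-1}+(\text{terms of higher degree}).
\]
Its rank is at least the rank of the displayed product, which is at least $(a/8)^{m(r-1)}$ by Lemma \ref{lem:jordan}. The rank of an operator can only drop on passing to a subquotient. So $\theta_1=\psi_1*\dots*\psi_r$ satisfies
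\[
s_{G_1}\bigl(M_1(\theta_1,(w_1,\dots,w_r))\bigr)\ge\frac{p^m\,a^{r(N-m)}(a/8)^{m(r-1)}}{p^{rN}}\ge(8\kappa)^{-rN}.
\]

Let $c$ be a Jacobian minor of $\theta_2=\psi_{r+1}$ of order at most $D$ at $w_{r+1}$. Take initial terms by lowest degree and then lexicographically. The products $cy^\alpha$ with all $\alpha_j<p-D$ have distinct initial monomials, none of which lies in $\fm^{[p]}$. So $c$ has rank at least $(p-D)^N\ge2^{-N}p^N$ on $M_1(\theta_2,w_{r+1})$. Proposition \ref{prop:key}, with $e=1$ and $H=G_1$, now gives
\[
s(\psi_1*\dots*\psi_L)\ge(8\kappa)^{-rN}2^{-N}\ge\epsilon .
\]

By Huneke and Watanabe \cite{HuW15}, an $F$-pure local ring of dimension $d$ and embedding dimension $d'$ has multiplicity at most $\binom{d'}{d}$. Hence $\ehk(\psi_1*\dots*\psi_L)\le2^{NL}$. The same bounds hold for any $L$ consecutive factors, and Theorem \ref{thm:ineq} finishes the proof.
\end{proof}

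\begin{proof}[Proof of Corollary \ref{cor:zero}]
By Lemma \ref{lem:dominant}, $\psi=\varphi^{*m}$ is dominant, hence generically smooth. For some $D\ge1$, on each of finitely many coordinate charts, the derivatives of order at most $D$ of its Jacobian minors generate the unit ideal. Choose a model over $S$ for which this remains true, and for which $X$ and $G$ are smooth over $S$ with geometrically irreducible fibers. Invert the primes up to $2(D+1)m\dim X$. The estimates then follow from Theorems \ref{thm:uniform} and \ref{thm:ineq}.

Take $n\ge n_0$ with $C\rho^n<1$, and let $g\in G(K)$. Enlarge $S$ so that $g$ is defined over it. All reductions of the fiber $(\varphi^{*n})^{-1}(g)$ have pure codimension $m$ and are strongly $F$-regular, hence $F$-rational. So this fiber is reduced and of pure codimension $m$. By Smith's theorem \cite{Smi97}, singularities of $F$-rational type are rational. Thus $\varphi^{*n}$ is (FRS).
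\end{proof}

\section{Terminal singularities in every characteristic}\label{sec:terminal}

Let $V$ be a normal Gorenstein variety. Let $v$ be the valuation given by a prime divisor on a normal variety with a birational morphism to $V$. For a nonzero rational top form $\eta$, put $A_v(\eta)=\ord_v(\eta)+1$.

The variety $V$ is \emph{terminal} if $A_v(\omega)\ge2$ for every exceptional $v$, where $\omega$ generates the canonical sheaf at the center of $v$. In that case $\pi_*\omega_{V'}=\omega_V$ for every proper birational morphism $\pi:V'\to V$ with $V'$ normal. Since $V$ is normal and Cohen--Macaulay, this says that $V$ is \emph{pseudo-rational} in the sense of Lipman and Teissier \cite{LT81}. Neither notion requires a resolution of singularities.

The Cartier operator preserves forms which are regular along $v$. Factoring a $q$-th power of a power of a uniformizer out of $\eta$ therefore gives
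\begin{equation}\label{eq:A}
A_v(\mathcal C^e\eta)\ge\Bigl\lfloor\frac{A_v(\eta)-1}{q}\Bigr\rfloor+1\ge\frac{A_v(\eta)}q
\end{equation}
whenever $\mathcal C^e\eta\ne0$. We use this as in the argument of Hara and Watanabe \cite{HW02} that $F$-pure pairs are log canonical. Since our fibers need not be $F$-pure, we apply it to a form pulled back from a smooth variety.

\begin{prop}\label{prop:terminal}
Let $\psi:Z\to G$ be a morphism whose Jacobian ideal has order at most $D$ at every point, where $D\ge1$. If $n\ge\max(m+2,\,2D+2)$, then $\psi^{*n}$ is flat and its fibers are normal and terminal.
\end{prop}

\begin{proof}
Flatness and normality follow from Lemma \ref{lem:flat}. Let $V$ be a component of a fiber, let $v$ be an exceptional valuation over $V$, and let $\Sigma$ be the non-smooth locus of $\psi$. Since $V$ is smooth outside $\Sigma^n$, we may assume that the center of $v$ lies in $\Sigma^n$. We work at a point $(w_1,\dots,w_n)$ of the center, with local coordinates on each factor.

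Let $\mathcal J_i$ be the pullback to $V$ of the Jacobian ideal of the $i$-th factor. Then $v(\mathcal J_i)\ge1$ for all $i$. Let $\mu$ be the least of these numbers, attained at $i_0$. It is finite, because $V\not\subseteq\Sigma^n$ for dimension reasons.

Choose a Jacobian minor $c$ of the $i_0$-th factor with $v(c)=\mu$. Let $\eta$ be the wedge of the differentials of all local coordinates of $Z^n$ other than the $m$ coordinates defining $c$. By adjunction and the chain rule, $\eta|_V=c\,\omega$ for a local generator $\omega$ of $\omega_V$. In particular $\eta|_V\ne0$. So the projection to $Z^{n-1}\times\mathbb A^{\dim Z-m}$, given by the other factors and the remaining coordinates of the $i_0$-th factor, is generically \'etale on $V$. Let $(\cO',\fm')$ be the local ring of its target at the image of our point. The form $\eta$ generates the top forms over $\cO'$.

For $i\ne i_0$, choose a Jacobian minor $c_i$ of order at most $D$ at $w_i$, and put
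\[
u=\prod_{i\ne i_0}c_i^{\lfloor(q-1)/D\rfloor}\in\cO'.
\]
The factors have order less than $q$ and involve disjoint sets of variables, so $u\notin\fm'^{[q]}$. Hence there is $u'\in\cO'$ with $\mathcal C^e(u'u\,\eta)=\eta$. This identity remains true on $V$, and \eqref{eq:A} gives
\[
(q-1)A_v(\eta)\ge v(u)\ge(n-1)\Bigl\lfloor\frac{q-1}D\Bigr\rfloor\mu .
\]
Letting $q\to\infty$, we conclude that
\[
A_v(\omega)=A_v(\eta)-\mu\ge\Bigl(\frac{n-1}D-1\Bigr)\mu>1 .
\]
As $A_v(\omega)$ is an integer, it is at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:terminal}]
Proposition \ref{prop:isogeny} shows that (1) implies (2).

Assume (2), and let $\varphi^{*a}$ be generically smooth, with Jacobian ideal of order at most $D$ everywhere. The same bound holds for $\varphi^{*b}$ for all $b\ge a$, since its Jacobian ideal contains the pullback of that of $\varphi^{*a}$. Every sufficiently high power of $\varphi$ is thus a convolution of $\max(m+2,2D+2)$ morphisms satisfying this bound. The arguments for flatness and normality in Lemma \ref{lem:flat}, and the proof of Proposition \ref{prop:terminal}, do not use that the factors are equal. They therefore give (3).

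Finally, suppose that $\varphi$ factors through a purely inseparable isogeny of degree greater than $1$. Then so does every $\varphi^{*n}$, which is therefore nowhere smooth. A flat morphism with normal fibers is smooth on a dense open set, so (3) fails.
\end{proof}

\end{document}
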